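# A Direct Proof of the Quantifier Bounds for Boolean Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmosino, Fagin, Immerman, Kolaitis, Lenchner, and Sengupta showed that $(1+\varepsilon)\frac{n}{\log n}+O(1)$ first-order quantifiers suffice to define any Boolean function on $n$-bit strings, that $(1+\varepsilon)\log n+O(1)$ suffice for sparse functions, and that both bounds are essentially optimal. Their upper bounds rest on an analysis of multi-structural games. We give short, self-contained proofs that write the sentences down directly. The main observation is that two strings of the same length are equal as soon as one is a subword of the other. For arbitrary functions, this yields a single explicit $\exists^*\forall^*$ sentence, with no recursion. For sparse functions, one induction suffices.

## 1 Introduction

Immerman [6] proposed in 1981 to measure a first-order (FO) sentence by its total number of quantifiers. He related this measure to space complexity and characterized it by a two-player game. Fagin, Lenchner, Regan, and Vyas [4] rediscovered the game, named it the *multi-structural* (MS) game, and analyzed it on linear orders. Further work on the measure and the game includes [3, 5].

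Carmosino et al. [1], building on the preprint [2], used MS games to determine how many quantifiers are needed to define a Boolean function. Their proof first develops *parallel play*, a method for combining winning strategies. It then analyzes a recursive strategy on linear orders, with four base cases and four splitting rules, and proves two theorems on the quantifier prefixes that result. Finally, it reduces strings to linear orders. We know of no later simplification. In this paper, we prove the same bounds without MS games and without passing through linear orders.

**Boolean Functions.** A sentence *defines* $f\colon\{0,1\}^n\to\{0,1\}$ if the $n$-bit strings that satisfy it are exactly those in $f^{-1}(1)$. A family $\{f_n\}$ is *sparse* if there is a $d$ such that $|f_n^{-1}(1)|\le n^d$ for all $n\ge2$. The following are the two main theorems of [1], with some small additions.

**Theorem A.** *Let $\varepsilon>0$. Each Boolean function on $n$-bit strings is defined by a sentence with at most $(1+\varepsilon)\frac{n}{\log n}+O_\varepsilon(1)$ quantifiers, whose prefix has the form $\exists^*\forall^*$. For all large $n$, some such function needs more than $\frac{n}{\log n}$ quantifiers, whatever the prefix.*

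**Theorem B.** *Let $\varepsilon>0$, and let $\{f_n\}$ be sparse with exponent $d$. Each $f_n$ is defined by a sentence with at most $(1+\varepsilon)\log n+O_{d,\varepsilon}(1)$ quantifiers, and the additive term can be dropped for all large $n$. There is a sparse family in which $f_n$ needs at least $\lceil\log(n-1)\rceil\ge\lfloor\log n\rfloor$ quantifiers for every $n\ge3$.*

The introduction of [1] words Theorem B more loosely than the results from which it is derived there, and we follow the latter on two points. First, the lower bound written there as $\log n$ is $\lfloor\log n\rfloor$ in the supporting proposition ("One vs. One"). Our bound is at least $\log n$ itself unless $n-1$ is a power of two. Second, the additive term depends on $d$, as it does in the supporting theorem ("Polynomially Many vs. All"). This is unavoidable for small $n$, because any single function, including a hard one from Theorem A, belongs to some sparse family.

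**Subwords.** We take from [1, 2] the idea of naming a string $w\in f^{-1}(1)$ by the order in which some existential variables are placed. It remains to check that the input equals $w$, and this is where our proof differs. Since the lengths agree, a subword test in either direction is enough.

- For Theorem A, we test that the input is a subword of $w$. The variables that name $w$ also cut the input into short blocks, and about $\log n$ universal variables can read any one block in full.
- For Theorem B, we test that $w$ is a subword of the input. This property can be halved by either kind of quantifier, so $\log n+O(1)$ quantifiers express it.

Several other ingredients are known. Lemma 1 is a syntactic form of the Parallel Play Lemma of [1]. Recursion on a midpoint goes back to Savitch [10] and Immerman [6], and halving a *length* with each of a sequence of alternating quantifiers is the strategy used on linear orders in [1, 4]. Our step is to halve a word instead. The use of $\exists^*\forall^*$ sentences to identify a structure among those of the same size was studied, for general structures, by Pikhurko and Verbitsky [7]. The lower bounds use standard methods, as in [1]: the Ehrenfeucht–Fraïssé argument for linear orders [9], and counting in the style of Riordan and Shannon [8].

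**Outline of the Paper.** Section 2 fixes notation. Section 3 shows how formulas can share a quantifier prefix, and Section 4 applies this to subwords. Section 5 proves Theorems B and A, and Section 6 lists two open problems. The proof of Theorem A, in Section 5.2, depends only on Section 2.

## 2 Preliminaries

Logarithms are to base 2, and $n\ge2$ throughout. Subscripts on $O(1)$ list the parameters on which the constant depends.

**Strings.** As in [1], an $n$-bit string is a structure on the positions $1,\dots,n$. It has the order $<$, a unary predicate $S$ marking the 1s, and constants $\mathsf{min}$ and $\mathsf{max}$. We say that $x$ *holds* $1$ if $S(x)$, and that it holds $0$ otherwise. A set of positions *spells* the word obtained by reading its bits from left to right. A *subword* of $w$ is a word spelled by some set of positions of $w$, not necessarily consecutive.

**Formulas.** We allow equality and the connectives $\neg,\wedge,\vee$. Conversion to prenex form preserves the number of quantifiers, and vacuous quantifiers can always be added. We identify a function $f$ with the set $\mathcal A=f^{-1}(1)$.

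Every $\mathcal A\subseteq\{0,1\}^n$ can be defined with $n$ existential quantifiers, by saying that some $x_1<\dots<x_n$ spell a member of $\mathcal A$. It therefore suffices to prove the upper bounds in Theorems A and B for large $n$.

**Naming Strings by Permutations.** Suppose that $1\le m\le n$ and $m!\ge|\mathcal A|$. Give each $w\in\mathcal A$ its own permutation $\pi_w$ of $\{1,\dots,m\}$, and put
$$\mathrm{ord}_w(x_1,\dots,x_m)\;:=\;x_{\pi_w(1)}<\dots<x_{\pi_w(m)}.$$
These formulas are mutually exclusive, and each can be satisfied in every $n$-bit string. To choose $m$, we use the standard estimate
$$\log(m!)\ge m\log(m/e).\tag{1}$$

## 3 Shared Prefixes

A case distinction costs no extra quantifiers, provided that the cases are told apart by quantifier-free conditions, which we call *guards*.

**Lemma 1 (Shared Prefix).** *Let $P=Q_1z_1\dots Q_rz_r$ be a quantifier prefix. Let $\gamma_1,\dots,\gamma_t$ be mutually exclusive quantifier-free formulas in which no $z_j$ occurs. Then, for all formulas $\theta_1,\dots,\theta_t$,*
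$$\bigvee_i(\gamma_i\wedge P\,\theta_i)\;\equiv\;P\bigvee_i(\gamma_i\wedge\theta_i).$$

*Proof.* Fix a string and values for the free variables. If no guard is true, both sides are false. If $\gamma_i$ is the true guard, both sides reduce to $P\,\theta_i$. ∎

## 4 Subwords

For positions $a,b$ of a string and a word $u$, write $u\sqsubseteq(a,b)$ to mean that $a<b$ and that some set of positions strictly between $a$ and $b$ spells $u$. For the empty word, this just says $a<b$.

An existential quantifier can split this property in two by guessing the position of a middle letter. The next lemma shows that a universal quantifier can split it as well.

**Lemma 2 (Universal Splitting).** *Let $a<b$ and $|u|\le|v|$. Then $uv\sqsubseteq(a,b)$ if and only if every $y$ with $a\le y<b$ satisfies $u\sqsubseteq(a,y)$ or $v\sqsubseteq(y,b)$.*

*Proof.* Given an occurrence of $uv$, let $p$ be the last position used by $u$, with $p=a$ if $u$ is empty. If $y>p$, then $u\sqsubseteq(a,y)$. If $y\le p$, then $v\sqsubseteq(y,b)$.

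For the converse, we may assume that $v$ is nonempty, since otherwise $uv$ is empty. Take the largest $y$ with $a\le y<b$ and $u\not\sqsubseteq(a,y)$. It exists because $y=a$ qualifies. By hypothesis $v\sqsubseteq(y,b)$, and so $y+1<b$. By maximality, $u\sqsubseteq(a,y+1)$. Thus $u$ occurs at positions up to $y$, and $v$ occurs after $y$. ∎

Using one split of each kind, we divide the length of the word by four at the cost of two quantifiers.

**Lemma 3 (Subword Lemma).** *For every $k\ge0$ and every word $u$ with $|u|\le4^k$, there is a prenex formula $\varphi_u(a,x,b)$ with prefix $(\forall\exists)^k$ such that, in every string,*
$$u\sqsubseteq(a,b)\iff\exists x\,\bigl(a\le x<b\wedge\varphi_u(a,x,b)\bigr).$$

*Proof.* We use induction on $k$. If $u$ is empty, take "true". If $u$ is a single bit $c$, take "$a<x$ and $x$ holds $c$". In both cases, add vacuous quantifiers as needed. This covers $k=0$.

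Otherwise, write $u=u_1u_2\,c\,u_3u_4$, where $c$ is a bit and $|u_1|\le|u_2|\le|u_3|\le|u_4|\le4^{k-1}$. Let $\gamma$ be the condition "$a<x<b$ and $x$ holds $c$". Then $u\sqsubseteq(a,b)$ if and only if some $x$ satisfies
$$\gamma\ \wedge\ u_1u_2\sqsubseteq(a,x)\ \wedge\ u_3u_4\sqsubseteq(x,b).\tag{2}$$
Apply Lemma 2 to both subword conditions, using the same variable $y$. Then apply the induction hypothesis to the four words $u_i$, using the same variable $z$. This shows that (2) is equivalent to $\forall y\,\exists z\,\psi$, where $\psi$ is the disjunction, over the five rows below, of "guard and formula".

| Guard | Formula |
|---|---|
| $\gamma\wedge(y<a\vee y\ge b)$ | true |
| $\gamma\wedge a\le z<y<x$ | $\varphi_{u_1}(a,z,y)$ |
| $\gamma\wedge a\le y\le z<x$ | $\varphi_{u_2}(y,z,x)$ |
| $\gamma\wedge x\le z<y<b$ | $\varphi_{u_3}(x,z,y)$ |
| $\gamma\wedge x\le y\le z<b$ | $\varphi_{u_4}(y,z,b)$ |

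The guards are mutually exclusive. After padding and renaming bound variables, the five formulas have the same prefix $(\forall\exists)^{k-1}$. By Lemma 1, $\psi$ can be written with that prefix too. Take $\varphi_u:=\forall y\,\exists z\,\psi$. ∎

## 5 Strings

We now bound the number of quantifiers needed to define a set $\mathcal A\subseteq\{0,1\}^n$, first for small sets and then for arbitrary ones.

### 5.1 Sparse Sets

**Theorem 4 (Sparse Sets: Upper Bound).** *If $1\le m\le n$ and $m!\ge|\mathcal A|$, then $\mathcal A$ is defined by a sentence with fewer than $m+\log n+3$ quantifiers.*

*Proof.* Let $k=\lceil\frac12\log n\rceil$. An $n$-bit string equals $w=w_1\dots w_n$ exactly when $\mathsf{min}$ holds $w_1$, $\mathsf{max}$ holds $w_n$, and $w_2\dots w_{n-1}\sqsubseteq(\mathsf{min},\mathsf{max})$. By Lemma 3, this is expressed by a sentence $\sigma_w$ with prefix $\exists(\forall\exists)^k$. Hence
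$$\exists x_1\dots\exists x_m\bigvee_{w\in\mathcal A}\bigl(\mathrm{ord}_w(\bar x)\wedge\sigma_w\bigr)$$
defines $\mathcal A$. By Lemma 1, it can be written with $m+2k+1<m+\log n+3$ quantifiers. ∎

If $|\mathcal A|\le n^d$, take $m=\lceil\frac\varepsilon2\log n\rceil$. Once $n$ is large in terms of $d$ and $\varepsilon$, we have $m\le n$, and (1) gives $\log(m!)\ge d\log n$. For large $n$, the number of quantifiers is then at most $(1+\frac\varepsilon2)\log n+4\le(1+\varepsilon)\log n$. This is the upper bound in Theorem B.

For the lower bound, we show that a sentence with too few quantifiers cannot notice a shift in the boundary between two runs of equal bits.

**Theorem 5 (Sparse Sets: Lower Bound).** *Let $n\ge3$. Let $\mathcal A$ consist of the strings $0^a1^{n-a}$ with $a$ even and the strings $1^a0^{n-a}$ with $a$ odd, where $0<a<n$. Every sentence defining $\mathcal A$ has at least $\log(n-1)$ quantifiers.*

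*Proof.* Suppose that $\varphi=Q_1x_1\dots Q_kx_k\,\theta$ defines $\mathcal A$, with $\theta$ quantifier-free and $2^k\le n-2$. Put $\alpha_k=\beta_k=0$ and
$$(\alpha_{i-1},\beta_{i-1})=\begin{cases}(2\alpha_i,\;2\beta_i+1)&\text{if }Q_i=\exists,\\(2\alpha_i+1,\;2\beta_i)&\text{if }Q_i=\forall.\end{cases}$$
Then $\alpha_0+\beta_0=2^k-1\le n-3$. Let $a=\alpha_0+1$, and choose bits $b\ne c$ such that $w=b^ac^{n-a}$ lies in $\mathcal A$. The string $w'=b^{a+1}c^{n-a-1}$ does not lie in $\mathcal A$.

Call a placement of $x_1,\dots,x_i$ in both strings *good* if there are factorizations
$$w=X\,b^{s}\,Y\,c^{t+1}Z,\qquad w'=X\,b^{s+1}\,Y\,c^{t}Z,\qquad s\ge\alpha_i,\quad t\ge\beta_i,$$
in which $\mathsf{min}$, $\mathsf{max}$, and the placed variables occupy corresponding positions of $X$, $Y$, and $Z$. The empty placement is good: take $X=b$, $Z=c$, and $Y$ empty.

Take a good placement of $x_1,\dots,x_{i-1}$. Choose $x_i$ anywhere in $w$ if $Q_i=\exists$, and anywhere in $w'$ if $Q_i=\forall$. We claim that $x_i$ can be placed in the other string so that the placement stays good.

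If $x_i$ lies in $X$, $Y$, or $Z$, copy it. Otherwise it lies in one of the displayed runs. Put $\delta=\alpha_i$ for a run of $b$'s, and $\delta=\beta_i$ for a run of $c$'s. By the recurrence, there are two cases.

- The run is shorter than its counterpart in the other string, and has length at least $2\delta$. Then one side of $x_i$ within the run has length at least $\delta$.
- The run is longer than its counterpart, and has length at least $2\delta+2$. Then one side of $x_i$ within the run has length at least $\delta+1$.

Place $x_i$ in the counterpart so that the *opposite* side has the same length in both strings. Absorb that side, together with $x_i$, into the adjacent factor $X$, $Y$, or $Z$. The remaining runs still differ by one in the same direction, and the shorter has length at least $\delta$. This proves the claim.

Under a good placement of all $k$ variables, the two strings agree on $\theta$. By the claim and downward induction on $i$, under any good placement of $x_1,\dots,x_i$, if $Q_{i+1}x_{i+1}\dots Q_kx_k\,\theta$ is true in $w$ then it is true in $w'$. Taking $i=0$ gives $w'\models\varphi$, a contradiction. ∎

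This set has $n-1$ elements, so the proof of Theorem B is complete.

### 5.2 Arbitrary Sets

For an arbitrary set, the variables that name $w$ are numerous enough to cut the input into short blocks. No recursion is then needed.

**Theorem 6 (Arbitrary Sets: Upper Bound).** *If $1\le m\le n$ and $m!\ge|\mathcal A|$, then $\mathcal A$ is defined by a sentence with prefix $\exists^m\forall^{\ell+1}$, where $\ell=\lceil n/m\rceil$.*

*Proof.* Cut each $w\in\mathcal A$ into $m$ nonempty pieces $w^1,\dots,w^m$ of length at most $\ell$. When $\mathrm{ord}_w(\bar x)$ is true and $x_{\pi_w(m)}=\mathsf{max}$, the positions of the input fall into consecutive blocks $B_1,\dots,B_m$, where $B_j$ ends at $x_{\pi_w(j)}$. Let $\theta_w(\bar x,y_0,\dots,y_\ell)$ say:

> $x_{\pi_w(m)}=\mathsf{max}$ and, for each $j$, the set $B_j\cap\{y_0,\dots,y_\ell\}$ spells a subword of $w^j$.

This depends only on how the variables and constants are ordered and on which bits they hold, so it can be written without quantifiers. Our sentence is
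$$\exists x_1\dots\exists x_m\;\forall y_0\dots\forall y_\ell\;\bigvee_{w\in\mathcal A}\bigl(\mathrm{ord}_w(\bar x)\wedge\theta_w(\bar x,\bar y)\bigr).$$

Each $w\in\mathcal A$ satisfies it: put $x_{\pi_w(j)}$ at the end of the piece $w^j$.

Conversely, suppose that an $n$-bit string $v$ satisfies it, with witnesses $\bar x$. The order of $\bar x$ singles out one $w\in\mathcal A$, and $\theta_w$ is true for all $\bar y$. No block has more than $\ell$ positions, since $\ell+1$ of them would spell a word longer than any piece. So $\bar y$ can cover any one block $B_j$, which therefore spells a subword of $w^j$. Hence $v$ is a subword of $w$. The lengths are equal, so $v=w\in\mathcal A$. ∎

Take $m=\lceil(1+\frac\varepsilon2)\frac{n}{\log n}\rceil$. Once $n$ is large in terms of $\varepsilon$, we have $m\le n$, and (1) gives
$$\log(m!)\ \ge\ \Bigl(1+\frac\varepsilon2\Bigr)\frac{n}{\log n}\,\bigl(\log n-\log\log n-\log e\bigr)\ \ge\ n.$$
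So Theorem 6 applies to every $\mathcal A$. For large $n$, the number of quantifiers is at most $m+\log n+2\le(1+\varepsilon)\frac n{\log n}$. This is the upper bound in Theorem A.

The lower bound is the counting argument of [1], with ties between variables and the two constants included in the count.

**Theorem 7 (Arbitrary Sets: Lower Bound).** *For all large $n$, at most $2^{2^{n-1}}$ of the $2^{2^n}$ subsets of $\{0,1\}^n$ can be defined with at most $n/\log n$ quantifiers.*

*Proof.* Let $k=\lfloor n/\log n\rfloor$. It suffices to count prenex sentences with exactly $k$ quantifiers. There are $2^k$ prefixes.

The truth of the quantifier-free part is determined by giving, for each of the $k+2$ terms $x_1,\dots,x_k,\mathsf{min},\mathsf{max}$, its bit and its rank among the positions these terms occupy. There are at most $T=(2k+4)^{k+2}$ such descriptions, so at most $2^{k+T}$ sets are definable.

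For large $n$ we have $2k+4\le n/2$, and therefore
$$\log T\le\Bigl(\frac n{\log n}+2\Bigr)(\log n-1)=n-\frac{n}{\log n}+2\log n-2\le n-2.$$
Thus $k+T\le2^{n-1}$. ∎

This completes the proof of Theorem A.

## 6 Conclusions & Open Problems

Both upper bounds come from naming a string by a permutation and then testing a subword relation. The resulting sentences are explicit, and for arbitrary functions they have only one quantifier alternation. Two questions remain.

1. With $m=\lceil 2d\log n/\log\log n\rceil$, Theorem 4 defines any set of at most $n^d$ strings using $\log n+O_d(\log n/\log\log n)$ quantifiers. Do $\log n+O_d(1)$ quantifiers suffice?
2. Theorem 7 gives no explicit hard function. The problem, raised in [1], of finding one that needs $\omega(\log n)$ quantifiers is not addressed by our methods.
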